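\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Quasi-invariance for NLS: an elementary proof]{An elementary proof of
quantitative quasi-invariance and global well-posedness below the energy level
for the 1D generalized nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defocusing Schr\"odinger equation on the circle with an odd power
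$p\geq5$. For Gaussian measures $\mu_s$ carried by functions of infinite energy,
with $s_p<s\leq\frac32$, Knezevitch proved almost sure global well-posedness and
quasi-invariance, with $L^q$ bounds on the densities under a renormalized energy
cutoff. We give a short, self-contained proof of these results in the larger
range $\max(\frac54,\frac32-\frac2{p-1})<s\leq\frac32$. A single deterministic
estimate, of $I$-method type, shows that every solution is global and bounds the
truncated densities pointwise. Their integrability then follows from a Chernoff
bound on the initial data. Neither the Bou\'e--Dupuis formula nor the $L^6$
Strichartz estimate is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem on $\T=\R/2\pi\Z$
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\partial_x^2u=f(u),\qquad f(u):=|u|^{p-1}u,\\
u|_{t=0}=\phi\in H^\sigma(\T),
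\end{cases}
\tag{pNLS}
\end{equation}
where $p\geq5$ is an odd integer and $\frac12<\sigma<1$. The torus carries the
normalized Lebesgue measure. We write $u_k$ for the Fourier coefficients of $u$,
and $\|u\|_{H^\sigma}^2=\sum_k\jb{k}^{2\sigma}|u_k|^2$ with $\jb{k}^2=1+k^2$. Our
purpose is to simplify the proofs of the main results of Knezevitch~\cite{K}. We
first recall the context.

\medskip
\noindent\textbf{Local well-posedness:} The space $H^\sigma$ is an algebra
embedded in $L^\infty$. The contraction principle therefore gives a unique
maximal solution $t\mapsto\Phi_t\phi$, continuous with values in $H^\sigma$,
whose norm blows up at any finite endpoint of its interval of existence. The
finer local theory of Bourgain~\cite{B93} will not be used.

\medskip
\noindent\textbf{Probabilistic globalization:} The conserved quantities
\[
M(u):=\int_\T|u|^2,\qquad
H(u):=\frac12\int_\T|\partial_xu|^2+\frac1{p+1}\int_\T|u|^{p+1}
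\]
do not directly exclude blow-up, since $H$ may be infinite on $H^\sigma$. Let
$\mu_s$ be the law of
\begin{equation}\label{series}
\phi=\sum_{k\in\Z}\frac{\xi_k}{\jb{k}^s}e^{ikx},
\end{equation}
where the $\xi_k$ are independent standard complex Gaussians, $\E|\xi_k|^2=1$.
It is a probability measure on $H^\sigma$ when $\sigma<s-\frac12$. For
\[
s_p:=\frac32-\frac{p-\sqrt{p^2-8}}4<s\leq\frac32
\]
and $\sigma$ close to $s-\frac12$, it is shown in \cite[Theorem~1.1 and
Corollary~1.3]{K} that $\mu_s$-almost every solution is global and grows at most
polynomially in $H^\sigma$. The proof, in the line of Bourgain~\cite{B94} and
Forlano--Tolomeo~\cite{FT}, deduces this from bounds on the transported
measures.

\medskip
\noindent\textbf{Deterministic globalization:} The other classical approach is
the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao~\cite{CKSTT}.
Bourgain~\cite{B04} combined it with normal forms for $p=5$. In that case global
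well-posedness is now known for $\sigma>\frac25$ by Li--Wu--Xu~\cite{LWX}, and
for $\sigma>\frac13$ by a preprint of Dodson~\cite{D}. We follow this approach,
in an elementary form which applies to every $p$.

\begin{thm}\label{thm GWP}
Let $p\geq5$ be odd, and assume that
\begin{equation}\label{sigma}
1-\frac2{p-1}<\sigma<1,\qquad\text{so that}\qquad
\delta:=2-(p-1)(1-\sigma)>0.
\end{equation}
For every $\phi\in H^\sigma$, the solution of~\eqref{NLS} is global and
\begin{equation}\label{growth}
\|\Phi_t\phi\|_{H^\sigma}\leq C(1+|t|)^{(1-\sigma)/\delta},\qquad t\in\R,
\end{equation}
where $C$ depends only on $p$, $\sigma$ and $\|\phi\|_{H^\sigma}$.
\end{thm}

\noindent\textbf{Properties of the flow:} We turn to the quasi-invariance of
$\mu_s$, a question whose study for Hamiltonian equations goes back to
Tzvetkov~\cite{T}. Let $\pi_N$ be the projector onto the frequencies
$|k|\leq N$. As in~\cite{K}, which follows ideas of \cite{TV,FT}, set
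\[
\cE_N(\phi):=M(\phi)+
\Big|H(\pi_N\phi)-\frac12\sum_{|k|\leq N}\frac{k^2}{\jb{k}^{2s}}\Big|.
\]
For $s>\frac54$, this sequence converges $\mu_s$-almost everywhere to a finite
limit $\cE$, the \emph{renormalized energy} (Lemma~\ref{lem convergence}). Let
$\chi:\R\to[0,1]$ be continuous, equal to $1$ on $[-\frac12,\frac12]$ and to $0$
outside $[-1,1]$. For $R>0$, the \emph{cutoff Gaussian measures} are
\[
\mu_{s,R,N}:=\chi(\cE_N/R)\,\mu_s,\qquad\mu_{s,R}:=\chi(\cE/R)\,\mu_s.
\]
Whenever these measures are involved, we regard them as measures on $H^\sigma$
and assume that
\begin{equation}\label{range}
s_p^*:=\max\Big(\frac54,\frac32-\frac2{p-1}\Big)<s\leq\frac32,
\qquad s_p^*-\frac12<\sigma<s-\frac12.
\end{equation}

\begin{thm}[Quantitative quasi-invariance]\label{thm QI}
Let $p\geq5$ be odd and assume~\eqref{range}. For each $t\in\R$, the measure
$(\Phi_t)_\#\mu_s$ has a density $g_{s,t}$ with respect to $\mu_s$, and
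$\cE\circ\Phi_t=\cE$ holds $\mu_s$-almost everywhere. For all $R>0$ and
$1\leq q<\infty$,
\[
(\Phi_t)_\#\mu_{s,R}=g_{s,t}\,\mu_{s,R},\qquad
\|g_{s,t}\|_{L^q(\mu_{s,R})}\leq\exp\big(C_{s,R,q}(1+|t|)^A\big),
\]
with the exponent $A=(4s-4\sigma-1)/\delta$, which depends on neither $q$ nor
$R$.
\end{thm}

Since $s_p^*<s_p$ (Lemma~\ref{lem threshold}), these two statements contain
Theorem~1.1, Theorem~1.2 and Corollary~1.3 of~\cite{K}.

\medskip
\noindent\textbf{Strategy of the proof:} We use a normalized energy $J_L$ in
which the frequencies above $L$ are damped. Put $\theta:=2(s-\sigma)>1$. There
are two steps.
\begin{enumerate}
\item If $J_L$ is bounded initially, then it stays bounded up to times of order
$L^\delta$, and the squared $H^s$ norm of the truncated solution changes by
$O(L^\theta)$ (Proposition~\ref{prop det}). This step is deterministic, and it
gives Theorem~\ref{thm GWP}.
\item Under the cutoff, $J_L$ is bounded initially outside a set of measure
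$\exp(-L^{2\theta-1})$ (Proposition~\ref{prop tail}). Indeed, when the total
energy is prescribed, an excess at low frequencies forces a deficit at high
frequencies, and this is a lower deviation of a sum of independent nonnegative
variables.
\end{enumerate}
By Liouville's theorem, the change in the squared $H^s$ norm is the logarithm of
the density, up to sign. As $2\theta-1>\theta$, the density lies in every $L^q$.

\medskip
\noindent\textbf{Further remarks:}

\noindent-- The proof in~\cite{K} uses the Bou\'e--Dupuis formula, Wiener chaos
estimates, dyadic multilinear bounds from~\cite{K2} which rest on the $L^6$
Strichartz estimate, weighted Gaussian measures with a subdivision of time, and
a probabilistic iteration of the local theory. None of these appears here. We
keep the truncated flow, one normal form step and a final duality argument, and
we prove what we need about them. Dispersion is exploited through the bound
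$\sum_j(K^2+j^2)^{-1}\lesssim K^{-1}$.

\noindent-- The possibility of combining the $I$-method with the probabilistic
approach is raised in the introduction of~\cite{K}. Deterministic energy
estimates were used to prove quasi-invariance for NLS at high regularity by
Planchon, Tzvetkov and Visciglia~\cite{PTV}. Other sources are indicated where
they are used. For $p=5$, the global existence in Theorem~\ref{thm GWP} is
already contained in~\cite{B04}.

\noindent-- For $p=5,7,9$, Theorem~\ref{thm QI} covers the whole interval
$\frac54<s\leq\frac32$ on which the renormalized energy is defined.

\section{Preliminaries}

This section compares the thresholds, defines the damped energy, and proves two
elementary inequalities. We assume~\eqref{sigma} throughout the paper; in
particular $\frac12<\sigma<1$. Constants may depend on $p$, $\sigma$ and $s$.
Those implicit in $\lesssim$ depend on nothing else, unless a subscript says so.

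\begin{lem}\label{lem threshold}
We have $s_p^*<s_p$. Moreover, \eqref{range} implies \eqref{sigma} and
$1<s<2\sigma$.
\end{lem}

\begin{proof}
We have $\frac32-s_p=2/(p+\sqrt{p^2-8})$, and the denominator exceeds both $8$
and $p-1$. Next, \eqref{range} gives $1-\frac2{p-1}<\sigma<1$ and
$2\sigma>\frac32\geq s$.
\end{proof}

\subsection{The damped energy}
Given a real number $L\geq1$, we always write
\[
K:=L^{1-\sigma},\qquad
w(x):=\Big(1+\min\Big(\frac{x^2}{K^2},|x|^{2\sigma}\Big)\Big)^{1/2},\qquad
\|u\|_w^2:=\sum_kw(k)^2|u_k|^2.
\]
The two terms in the minimum agree at $|x|=L$. The \emph{damped energy} is
\[
J_L(u):=\|u\|_w^2+\frac2{(p+1)K^2}\int_\T|u|^{p+1}.
\]

\begin{lem}
For every $u\in H^\sigma$,
\begin{gather}
K^{-2}\|u\|_{H^\sigma}^2\leq J_L(u)\lesssim
\|u\|_{H^\sigma}^2+\|u\|_{H^\sigma}^{p+1},\label{comparison}\\
\sum_k|u_k|\lesssim K^{\frac12}\|u\|_w,\qquad
\|f(u)\|_w\lesssim K^{\frac{p-1}2}\|u\|_w^p.\label{algebra}
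\end{gather}
\end{lem}

\begin{proof}
For $k\in\Z$ we have $K^{-2}(1+|k|^{2\sigma})\leq w(k)^2\leq1+|k|^{2\sigma}$.
Together with $H^\sigma\subset L^\infty$, this gives~\eqref{comparison}. Since
$w(k)\geq\max(1,|k|/K)^\sigma$ and $2\sigma>1$, we have
$\sum_kw(k)^{-2}\lesssim K$, and the first bound in~\eqref{algebra} follows from
the Cauchy--Schwarz inequality. Finally, $w$ increases with $|x|$ and
$w(px)\leq pw(x)$, so $w(k_1-k_2+\dots+k_p)\leq p\sum_jw(k_j)$. Young's
inequality then gives $\|f(u)\|_w\leq p^2\|u\|_w(\sum_k|u_k|)^{p-1}$.
\end{proof}

\begin{defn}
A continuous function $h:[0,\infty)\to\R$ is \emph{admissible} if it vanishes on
$[0,L^2]$ and is differentiable on $(L^2,\infty)$, with
$|h'(y)|\leq(y/L^2)^{2\sigma-1}$ there. For a trigonometric polynomial $v$, we
then set
\[
Q_h(v):=\sum_kh(k^2)|v_k|^2.
\]
\end{defn}

The function $h_1(y):=(y-K^2y^\sigma)_+$ is admissible, since it vanishes on
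$[0,L^2]$ and its derivative lies in $[0,1]$ on $(L^2,\infty)$. As
$k^2-h_1(k^2)=\min(k^2,K^2|k|^{2\sigma})$, we have
\begin{equation}\label{identity}
J_L(v)=M(v)+K^{-2}\big(2H(v)-Q_{h_1}(v)\big).
\end{equation}
Both steps of the proof start from this identity.

\subsection{The resonant function and the symmetrized multipliers}
On the set $\Gamma:=\{\vec k\in\Z^{p+1}:k_1-k_2+\dots-k_{p+1}=0\}$, define
\[
\Omega:=\sum_{j=1}^{p+1}(-1)^{j-1}k_j^2,\qquad
\psi_h:=\sum_{j=1}^{p+1}(-1)^{j-1}h(k_j^2).
\]

\begin{lem}\label{lem symbol}
Let $h$ be admissible and $\vec k\in\Gamma$. Let $n_1\geq\dots\geq n_{p+1}$ be
the numbers $|k_j|$ in decreasing order, and put $w_j:=w(n_j)$. Then
\[
|\psi_h|\lesssim L^{-2}\big(K^2w_1w_2|\Omega|+K^4w_1w_2w_3w_4\big).
\]
\end{lem}

The inequalities \eqref{mean value} and \eqref{third} in the proof are of a
known type; compare \cite[Section~3]{CKO}, \cite[Lemma~4.1]{ST} and
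\cite[Lemma~6.1]{K2}.

\begin{proof}
We may assume $n_1>L$, since otherwise $\psi_h=0$. On $[0,n_1^2]$, the function
$h$ is Lipschitz with constant $\lambda:=(n_1/L)^{4\sigma-2}$, and $h(0)=0$. If
$\pm$ is the relative sign of $n_1^2$ and $n_2^2$ in $\Omega$, it follows that
\begin{equation}\label{mean value}
|\psi_h|\leq\lambda(n_1^2\pm n_2^2)+p\lambda n_3^2
\leq\lambda\big(|\Omega|+2pn_3^2\big).
\end{equation}
We claim that
\begin{equation}\label{third}
n_3^2\lesssim|\Omega|+n_4^2.
\end{equation}
Let $\rho:=n_4+\dots+n_{p+1}$. The claim is clear if $n_3\leq4\rho$, so suppose
that $\rho<n_3/4$. Since $\vec k\in\Gamma$, one of the numbers $n_1+n_2$ and
$n_1-n_2$ lies in $[n_3-\rho,n_3+\rho]$. The first does not, being at least
$2n_3$. Thus $n_1-n_2\geq\frac34n_3$, and
\[
|\Omega|\geq(n_1-n_2)(n_1+n_2)-n_3^2-\rho^2
\geq\Big(\frac32-1-\frac1{16}\Big)n_3^2.
\]
This proves~\eqref{third}, and hence $|\psi_h|\lesssim\lambda|\Omega|+\lambda n_3n_4$.

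Both $K$ and $n_j^{1-\sigma}$ are at most $n_1^{1-\sigma}$, so the definition of
$w$ gives $n_j\leq n_1^{1-\sigma}w_j$ for all $j$. With $n_1\leq pn_2$, this
yields $n_1^{2\sigma}\leq pw_1w_2$. Therefore
\begin{align*}
\lambda&\leq(n_1/L)^{2\sigma}\leq pL^{-2}K^2w_1w_2,\\
\lambda n_3n_4&\leq L^{2-4\sigma}n_1^{2\sigma}w_3w_4
\leq pL^{-2}K^4w_1w_2w_3w_4.\qedhere
\end{align*}
\end{proof}

\subsection{A quadrilinear estimate}
The next lemma is a form of the $L^4$ inequalities of Zygmund~\cite{Z} and
Bourgain~\cite{B93}.

\begin{lem}\label{lem four}
Let $a,b\in\Z$ and $\iota_1,\dots,\iota_4\in\{\pm1\}$. For nonnegative, finitely
supported sequences $c^{(1)},\dots,c^{(4)}$ on $\Z$,
\[
\sum_{\iota_1k_1+\dots+\iota_4k_4=a}
\frac{c^{(1)}_{k_1}c^{(2)}_{k_2}c^{(3)}_{k_3}c^{(4)}_{k_4}}
{K^2+|\iota_1k_1^2+\dots+\iota_4k_4^2-b|}
\lesssim K^{-1}\prod_{j=1}^4\|c^{(j)}\|_{\ell^2}.
\]
\end{lem}

\begin{proof}
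For $r>0$, the function $y\mapsto e^{-r|y|}$ is the characteristic function of a
Cauchy law. Hence there is a finite positive measure $\kappa$ on $\R$ such that
\[
\frac1{K^2+|y|}=\int_0^\infty e^{-rK^2}e^{-r|y|}\,dr
=\int_\R e^{i\tau y}\,d\kappa(\tau).
\]
Let $U_j(\tau,x):=\sum_kc^{(j)}_ke^{i\iota_j(kx+k^2\tau)}$. The sum to be
estimated equals
\[
\int_\R\int_\T e^{-i(ax+b\tau)}U_1U_2U_3U_4\,dx\,d\kappa(\tau).
\]
By H\"older's inequality, it suffices to bound each
$\iint|U_j|^4\,dx\,d\kappa$ by a constant times $K^{-1}\|c\|_{\ell^2}^4$, where
$c=c^{(j)}$. We expand, and then use $XY\leq\frac12(X^2+Y^2)$ and the symmetry
between $k$ and $l$:
\begin{align*}
\iint|U_j|^4\,dx\,d\kappa
&=\sum_{n,k,l}\frac{c_kc_{n-k}\,c_lc_{n-l}}{K^2+2|k-l||k+l-n|}\\
&\leq\sum_{n,k}c_k^2c_{n-k}^2\sum_l\frac1{K^2+2|k-l||k+l-n|}.
\end{align*}
The product $|k-l||k+l-n|$ is at least the square of its smaller factor. The
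inner sum is thus at most $2\sum_{m\in\Z}(K^2+m^2)^{-1}\lesssim K^{-1}$.
\end{proof}

\section{Globalization of the local solutions}

Here we state the main deterministic estimate and deduce Theorem~\ref{thm GWP}
from it. The estimate itself is proved in Section~\ref{sec normal form}.

\subsection{The truncated flow}
Let $\Phi^N_t$ be the flow of~\eqref{NLS} with $f$ replaced by
$f_N(u):=\pi_Nf(\pi_Nu)$. It multiplies each mode $|k|>N$ by $e^{-ik^2t}$. The
remaining part $v(t):=\pi_N\Phi^N_t\phi$ solves the finite dimensional
Hamiltonian system
\begin{equation}\label{ODE}
i\dot v_k=k^2v_k+f_N(v)_k=2\frac{\partial H}{\partial\overline{v_k}}(v),
\qquad|k|\leq N.
\end{equation}
This system conserves $M(v)$ and $H(v)$. Consequently $\Phi^N_t$ is globally
defined and conserves $\cE_N$.

\begin{prop}\label{prop det}
For every $B>0$ there is $C_B\geq1$ with the following property. Let $N\in\N$,
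$\phi\in H^\sigma$, $t\in\R$ and $L\geq1$ satisfy
\[
J_L(\pi_N\phi)\leq B,\qquad L^\delta\geq C_B(1+|t|).
\]
Then $v(t)=\pi_N\Phi^N_t\phi$ satisfies $J_L(v(t))\leq B+1$ and, for
$1\leq s\leq2\sigma$,
\begin{equation}\label{Hs increment}
\big|\|v(t)\|_{H^s}^2-\|v(0)\|_{H^s}^2\big|\leq(2B+4)L^{2(s-\sigma)}.
\end{equation}
\end{prop}

\subsection{Global existence}

\begin{proof}[Proof of Theorem~\ref{thm GWP}]
By~\eqref{comparison}, there is $B=B(\|\phi\|_{H^\sigma})$ such that
$J_L(\pi_N\phi)\leq B$ for all $L$ and $N$. Apply Proposition~\ref{prop det} with
$L^\delta=C_B(1+|t|)$. Using~\eqref{comparison} again, we get, uniformly in $N$,
\begin{equation}\label{growth N}
\|\Phi^N_t\phi\|_{H^\sigma}^2\leq(B+1)K^2+\|\phi\|_{H^\sigma}^2
\leq C^2(1+|t|)^{2(1-\sigma)/\delta}.
\end{equation}
Let $I\ni0$ be a compact interval on which $u(t)=\Phi_t\phi$ exists. The maps
$f_N$ are Lipschitz on bounded subsets of $H^\sigma$, uniformly in $N$, and they
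converge pointwise to $f$. Duhamel's formula, Gr\"onwall's lemma and dominated
convergence give
\begin{equation}\label{approximation}
\sup_{t\in I}\|\Phi_t\phi-\Phi^N_t\phi\|_{H^\sigma}
\lesssim_{I,\phi}\int_I\|f(u(\tau))-f_N(u(\tau))\|_{H^\sigma}\,d\tau
\underset{N\to\infty}{\longrightarrow}0.
\end{equation}
So \eqref{growth N} implies \eqref{growth} on the whole interval of existence,
which excludes blow-up.
\end{proof}

\section{Quantitative quasi-invariance for the original flow}

This section reduces Theorem~\ref{thm QI} to a uniform bound for the truncated
flow, Proposition~\ref{prop Lq}, whose proof is postponed to
Section~\ref{sec Lq}. We assume~\eqref{range}.

\subsection{Transport by the truncated flow}
Under $\mu_s$, the part $v=\pi_N\phi$ has a density proportional to
$\exp(-\|v\|_{H^s}^2)$ with respect to the Lebesgue measure, which \eqref{ODE}
preserves by Liouville's theorem. The other modes are independent of $v$, and
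rotating them does not change their joint law. Since $\cE_N$ is conserved, a
change of variables gives
\begin{equation}\label{Liouville}
(\Phi^N_t)_\#\mu_{s,R,N}=g_{s,N,t}\,\mu_{s,R,N},\qquad
g_{s,N,t}(\phi):=e^{\|\pi_N\phi\|_{H^s}^2-\|\pi_N\Phi^N_{-t}\phi\|_{H^s}^2}.
\end{equation}

\begin{prop}\label{prop Lq}
Let $A=(4s-4\sigma-1)/\delta$. For all $R>0$, $1\leq q<\infty$ and $t\in\R$,
\[
\sup_N\|g_{s,N,t}\|_{L^q(\mu_{s,R,N})}\leq\exp\big(C_{s,R,q}(1+|t|)^A\big).
\]
\end{prop}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm QI}]
As $\mu_{s,R}$ has mass at most $1$, we may assume $q>1$. Let $q'$ be the
conjugate exponent, and let $D$ be the bound in Proposition~\ref{prop Lq}. For a
bounded continuous $F:H^\sigma\to\R$, \eqref{Liouville} and H\"older's inequality
give
\[
\Big|\int F\circ\Phi^N_t\,d\mu_{s,R,N}\Big|\leq D\|F\|_{L^{q'}(\mu_{s,R,N})}.
\]
By \eqref{approximation}, the almost sure convergence $\cE_N\to\cE$ and
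dominated convergence, the same inequality holds for $\Phi_t$ and $\mu_{s,R}$.
Bounded continuous functions determine finite Borel measures on $H^\sigma$, so
the duality between $L^{q'}$ and $L^q$ provides a function $G_R$ with
\begin{equation}\label{limit}
(\Phi_t)_\#\mu_{s,R}=G_R\,\mu_{s,R},\qquad\|G_R\|_{L^q(\mu_{s,R})}\leq D.
\end{equation}
If $\mu_s(S)=0$, then $\mu_{s,R}(\Phi_t^{-1}S)=0$ for all $R$. Letting
$R\to\infty$ gives $\mu_s(\Phi_t^{-1}S)=0$. Hence $(\Phi_t)_\#\mu_s$ has a
density $g_{s,t}$ with respect to $\mu_s$.

To prove that $\cE$ is conserved, apply~\eqref{limit} with a cutoff $\chi$ which
is positive on $(-1,1)$. The set $\{\cE>R\}$ is $\mu_{s,R}$-null, and so is its
preimage under $\Phi_t$. Therefore
\[
\mu_s\big(\cE<R<\cE\circ\Phi_t\big)=0.
\]
Taking all rational $R>0$, we find $\cE\circ\Phi_t\leq\cE$ almost everywhere.
Likewise $\cE\circ\Phi_{-t}\leq\cE$ almost everywhere. By quasi-invariance we may
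compose this last inequality with $\Phi_t$, and we conclude that
$\cE\circ\Phi_t=\cE$ almost everywhere.

For any cutoff $\chi$, it follows that
$(\Phi_t)_\#\mu_{s,R}=\chi(\cE/R)\,(\Phi_t)_\#\mu_s=g_{s,t}\,\mu_{s,R}$. Thus
$g_{s,t}=G_R$ almost everywhere for $\mu_{s,R}$, and \eqref{limit} is the
required bound.
\end{proof}

\section{Renormalized energy and a tail estimate}

We assume~\eqref{range}, represent $\mu_s$ by the series~\eqref{series}, and
recall that $\theta=2(s-\sigma)>1$. Only the initial data are involved in this
section.

\begin{lem}\label{lem convergence}
The sequence $\cE_N$ has a finite limit $\cE$, $\mu_s$-almost everywhere.
\end{lem}

\begin{proof}
Since $\pi_N\phi\to\phi$ in $H^\sigma\subset L^\infty$, the integrals
$\int|\pi_N\phi|^{p+1}$ converge. It remains to consider
$\sum_{|k|\leq N}k^2\jb{k}^{-2s}(|\xi_k|^2-1)$. Its terms are independent and
centered, and their variances are summable because $s>\frac54$. It therefore
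converges almost surely, by Kolmogorov's theorem.
\end{proof}

In particular, $\cE$ coincides with the limit in $L^q(\mu_s)$ used in~\cite{K}.
The next proof uses the standard Chernoff argument for the lower tail of a
weighted chi-square sum, as in~\cite{LM}.

\begin{prop}\label{prop tail}
For every $R>0$ there is $B>0$ such that, for all $N\in\N$ and $L\geq1$,
\[
\mu_{s,R,N}\big(J_L(\pi_N\phi)>B\big)\leq\exp\big(-L^{2\theta-1}\big).
\]
\end{prop}

\begin{proof}
It suffices to bound the $\mu_s$-measure of the part of this event where
$\cE_N\leq R$. There we have $M(\pi_N\phi)\leq R$ and
$2H(\pi_N\phi)\leq2R+\sum_{|k|\leq N}k^2\jb{k}^{-2s}$. By~\eqref{identity} and
the inequality $k^2-h_1(k^2)\leq K^2|k|^{2\sigma}$,
\begin{equation}\label{J by Z}
J_L(\pi_N\phi)\leq3R+\sum_{|k|\leq N}\frac{k^2-h_1(k^2)|\xi_k|^2}{K^2\jb{k}^{2s}}
\leq3R+\sum_{k\in\Z}\jb{k}^{-\theta}+Z,
\end{equation}
where
\[
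Z:=\sum_{|k|\leq N}a_k(1-|\xi_k|^2),\qquad
a_k:=\frac{h_1(k^2)}{K^2\jb{k}^{2s}}\geq0.
\]
Put $x:=L^{2\theta-1}$. Since $s>\frac54$, there is a constant $C_s$ such that
\[
\sum_ka_k^2\leq K^{-4}\sum_{|k|>L}|k|^{4-4s}
\leq C_sL^{4\sigma-4}L^{5-4s}=\frac{C_s}x.
\]
Each $|\xi_k|^2$ is exponentially distributed with mean $1$. Hence, for all
$y\geq0$,
\[
\E\,e^{y(1-|\xi_k|^2)}=\frac{e^y}{1+y}\leq e^{y^2/2}.
\]
By independence $\E e^{xZ}\leq e^{C_sx}$, so the event $\{Z>C_s+1\}$ has
probability at most $e^{-x}$. In view of~\eqref{J by Z}, we can take
$B:=3R+\sum_k\jb{k}^{-\theta}+C_s+1$, which is finite because $\theta>1$.
\end{proof}

\section{Normal form reduction and deterministic estimate}\label{sec normal form}

We now prove Proposition~\ref{prop det}. We integrate by parts once in time,
dividing by $K^2+i\Omega$ instead of $i\Omega$. Resonant and nonresonant
interactions are then covered by the same multilinear bound.

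\subsection{The multilinear bound}

\begin{lem}\label{lem multilinear}
For an admissible $h$ and trigonometric polynomials $u^{(1)},\dots,u^{(p+1)}$,
\[
\sum_{\vec k\in\Gamma}\frac{|\psi_h|}{|K^2+i\Omega|}
\prod_{j=1}^{p+1}|u^{(j)}_{k_j}|
\lesssim L^{-2}K^{\frac{p+3}2}\prod_{j=1}^{p+1}\|u^{(j)}\|_w.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem symbol}, with $S$ ranging over subsets of $\{1,\dots,p+1\}$,
\[
\frac{L^2|\psi_h|}{|K^2+i\Omega|}\lesssim
K^2\sum_{|S|=2}\prod_{j\in S}w(k_j)
+\frac{K^4}{K^2+|\Omega|}\sum_{|S|=4}\prod_{j\in S}w(k_j).
\]
Fix $S$, and freeze the frequencies $k_j$ with $j\notin S$. We sum over the other
frequencies by applying to the sequences $w(k)|u^{(j)}_k|$, $j\in S$, the
Cauchy--Schwarz inequality if $|S|=2$, and Lemma~\ref{lem four} if $|S|=4$. We
then sum over each frozen frequency with the first bound in~\eqref{algebra}, at
the cost of a factor $K^{1/2}$. The resulting powers of $K$ are
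$K^2K^{\frac{p-1}2}$ and $K^4K^{-1}K^{\frac{p-3}2}$, and both equal
$K^{\frac{p+3}2}$.
\end{proof}

\subsection{The normal form reduction}

\begin{lem}\label{lem increment}
For every $B>0$ there is $C_B\geq1$, independent of $N$ and $L$, with the
following property. If $v$ solves~\eqref{ODE} and $\|v(\tau)\|_w^2\leq B+1$ for
all $\tau$ between $0$ and $t$, then for every admissible $h$,
\[
|Q_h(v(t))-Q_h(v(0))|\leq\tfrac12C_B(1+|t|)L^{-\delta}K^2.
\]
\end{lem}

\begin{proof}
For $\vec k\in\Gamma$, put
$V:=v_{k_1}\overline{v_{k_2}}\cdots v_{k_p}\overline{v_{k_{p+1}}}$. All the sums
below are finite. By~\eqref{ODE}, and by symmetry among the odd indices and among
the even indices,
\[
\frac d{dt}Q_h(v)=2\operatorname{Im}\sum_kh(k^2)f(v)_k\overline{v_k}
=i\sum_\Gamma\big(h(k_1^2)-h(k_{p+1}^2)\big)V
=\frac{2i}{p+1}\sum_\Gamma\psi_hV.
\]
Also $\dot V=-i\Omega V+W$, where $W$ is the sum of the $p+1$ products obtained
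from $V$ by replacing $v$ with $-if_N(v)$ in one factor. Equivalently,
$(K^2+i\Omega)V=K^2V+W-\dot V$. Integrating in time, we obtain
\[
Q_h(v(t))-Q_h(v(0))=\frac{2i}{p+1}\sum_\Gamma\frac{\psi_h}{K^2+i\Omega}
\Big(V(0)-V(t)+\int_0^t(K^2V+W)\,d\tau\Big).
\]
We apply Lemma~\ref{lem multilinear} to each term, noting that
$\|f_N(v)\|_w\lesssim_BK^{\frac{p-1}2}$ by~\eqref{algebra}. Since $p\geq5$, this
gives
\[
|Q_h(v(t))-Q_h(v(0))|
\lesssim_BL^{-2}K^{\frac{p+3}2}\big(1+|t|K^2+|t|K^{\frac{p-1}2}\big)
\lesssim(1+|t|)L^{-2}K^{p+1}.
\]
Finally, $L^{-2}K^{p-1}=L^{-\delta}$.
\end{proof}

\subsection{Proof of the deterministic estimate}

\begin{proof}[Proof of Proposition~\ref{prop det}]
Suppose that, as $\tau$ goes from $0$ to $t$, the continuous function
$J_L(v(\tau))$ reaches the value $B+1$, for the first time at $t_*$. Since
$\|v\|_w^2\leq J_L(v)$, Lemma~\ref{lem increment} applies between $0$ and $t_*$.
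By~\eqref{identity} and the conservation of $M(v)$ and $H(v)$,
\[
J_L(v(t_*))\leq B+\tfrac12C_B(1+|t|)L^{-\delta}\leq B+\tfrac12,
\]
a contradiction. Hence $J_L(v)\leq B+1$ between $0$ and $t$. By
Lemma~\ref{lem increment} again,
\begin{equation}\label{all h}
|Q_h(v(t))-Q_h(v(0))|\leq\tfrac12K^2\qquad\text{for every admissible }h.
\end{equation}

Now let $1\leq s\leq2\sigma$, so that $s<2$. The function
\[
h_2(y):=\frac{\big((1+y)^s-(1+L^2)^s\big)_+}{4L^{2s-2}}
\]
is admissible, because $0\leq h_2'(y)\leq(y/L^2)^{s-1}$ for $y>L^2$. We have
\[
\|v\|_{H^s}^2=4L^{2s-2}Q_{h_2}(v)+\sum_k\min(\jb{k},\jb{L})^{2s}|v_k|^2.
\]
By~\eqref{all h}, the first term changes by at most $2L^{2s-2}K^2$ between the
times $0$ and $t$. For the second, $\min(k^2,L^2)\leq\min(k^2,K^2|k|^{2\sigma})$
gives
\[
\min(\jb{k},\jb{L})^{2s}\leq\jb{L}^{2s-2}\big(1+\min(k^2,L^2)\big)
\leq2L^{2s-2}K^2w(k)^2.
\]
So the second term lies between $0$ and $2(B+1)L^{2s-2}K^2$ at both times. As
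$L^{2s-2}K^2=L^{2(s-\sigma)}$, this proves~\eqref{Hs increment}.
\end{proof}

\section{Uniform integrability of the Radon--Nikodym derivatives}\label{sec Lq}

It remains to combine the pointwise bound of Proposition~\ref{prop det} with the
tail estimate of Proposition~\ref{prop tail}.

\begin{proof}[Proof of Proposition~\ref{prop Lq}]
Let $B$ be given by Proposition~\ref{prop tail}, and set
\[
L_0:=\max\Big\{\big(C_B(1+|t|)\big)^{\frac1\delta},\
\big(2q(2B+4)\big)^{\frac1{\theta-1}}\Big\}.
\]
If $L\geq L_0$ and $J_L(\pi_N\phi)\leq B$, then \eqref{Liouville} and
\eqref{Hs increment}, applied at time $-t$, give
\[
q\log g_{s,N,t}(\phi)\leq q(2B+4)L^\theta\leq\tfrac12L^{2\theta-1}.
\]
Writing $y=\exp(\frac12L^{2\theta-1})$, we deduce from
Proposition~\ref{prop tail} that
\[
\mu_{s,R,N}\big(g_{s,N,t}^q>y\big)\leq y^{-2}
\qquad\text{for all }y\geq y_0:=\exp\big(\tfrac12L_0^{2\theta-1}\big).
\]
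Integrating in $y$ yields $\int g_{s,N,t}^q\,d\mu_{s,R,N}\leq y_0+1$. Since
$A=(2\theta-1)/\delta$, we have $L_0^{2\theta-1}\lesssim_{R,q}(1+|t|)^A$, and the
proposition follows.
\end{proof}

\end{document}
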